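\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=24cm,centering]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\arabic*)},leftmargin=3em,itemsep=0pt,topsep=3pt}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\aseq}{\mathbf a}
\newcommand{\pseq}{\mathbf p}
\newcommand{\qseq}{\mathbf q}
\newcommand{\Ea}{E_{\aseq}}
\newcommand{\Ta}{T_{\aseq}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\Hs}{\mathcal H^s_\infty}
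\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ball}{\overline B}

\title{\Large\bfseries Schmidt games for Liverani--Saussol--Vaienti maps\\
with unbounded parameters and uncountable targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Liverani--Saussol--Vaienti (LSV) maps $T_a$, $a>0$, are interval maps with a neutral fixed point. Ji proved that, for compositions with parameters in a compact subinterval of $(0,\infty)$, the points whose orbit closure misses a countable set $P$ form an absolute winning set. We relax both hypotheses. The set $P$ may be arbitrary, and the parameters need only be bounded above along a sequence of times with bounded gaps. The exceptional set is then $(\dimH P)$-potential winning. Hence it is absolute winning if $\dimH P=0$ and has full dimension if $\dimH P<1$. For moving targets, our condition on the parameters is necessary and sufficient. For fixed targets and $a_n\to\infty$, the result holds if and only if $\sum_n\theta^{a_n}<\infty$ for some $\theta\in(0,1)$. Bounded distortion fails for unbounded parameters, and the proof uses concavity of the inverse branches in its place.
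\end{abstract}

\section{Introduction}

Let $I=[0,1]$. The LSV map with parameter $a>0$ is the map $T_a:I\to I$ given by
\begin{equation}\label{eq:lsv}
T_a(x)=
\begin{cases}
x+x(2x)^a,&0\le x<1/2,\\
2x-1,&1/2\le x\le1.
\end{cases}
\end{equation}
This family comes from \cite{LSV} and models the intermittency observed by Pomeau and Manneville \cite{PM}. The larger $a$ is, the more slowly orbits leave the neutral fixed point $0$. As $a\to\infty$, the left branch converges to the identity on compact subsets of $[0,1/2)$, and its slope at $1/2$ tends to infinity.

We consider compositions along an arbitrary sequence $\aseq=(a_n)_{n\ge0}\in(0,\infty)^{\Nzero}$. Write $\Ta^n=T_{a_{n-1}}\circ\cdots\circ T_{a_0}$, with $\Ta^0=\mathrm{id}$. The exceptional set of $P\subset I$ is
\[
\Ea(P)=\Bigl\{x\in I:\inf_{n\ge0}|\Ta^n(x)-p|>0\text{ for every }p\in P\Bigr\}.
\]
Ji \cite[Theorem~A]{Ji} proved that $\Ea(P)$ is absolute winning when $P$ is countable and $0<\inf_na_n\le\sup_na_n<\infty$.

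We call $\aseq$ {\it syndetically bounded} if there are $A<\infty$ and an integer $m\ge1$ such that
\begin{equation}\label{eq:syndetic}
\min\{a_n,a_{n+1},\ldots,a_{n+m-1}\}\le A\quad\text{for every }n\ge0.
\end{equation}
Every bounded sequence has this property. So does every sequence whose even-indexed terms are bounded, whatever its other terms are. We call $\aseq$ {\it trapping} if
\begin{equation}\label{eq:trapping}
\sum_{n\ge0}\theta^{a_n}<\infty\quad\text{for some }\theta\in(0,1).
\end{equation}

Our results are stated in terms of $c$-potential winning sets, where $c\ge0$; see Section~\ref{sec:games}. This property becomes stronger as $c$ decreases, and for $c=0$ it is absolute winning.

\begin{theoalph}\label{thm:A}
Let $\aseq\in(0,\infty)^{\Nzero}$ be syndetically bounded or trapping. For every $P\subset I$, the set $\Ea(P)$ is $(\dimH P)$-potential winning on $I$. In particular:
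\begin{enumerate}
\item if $\dimH P=0$, then $\Ea(P)$ is absolute winning on $I$;
\item if $X\subset I$ is Ahlfors $d$-regular and $d>\dimH P$, then $\dimH(\Ea(P)\cap X)=d$.
\end{enumerate}
\end{theoalph}

Part (1) contains Ji's theorem. It also applies, for example, when $P$ is the residual set of Liouville numbers in $I$. By part (2), $\Ea(P)$ has dimension one in every nondegenerate subinterval of $I$ as soon as $\dimH P<1$.

If the target may move, we can describe the admissible parameter sequences exactly. For $\Lambda\ge0$, let $\cL_\Lambda$ be the space of sequences $\pseq=(p_n)_{n\ge0}$ of $\Lambda$-Lipschitz maps $p_n:I\to I$, with the metric $\sup_n\sup_x|p_n(x)-p_n'(x)|$. Thus $\cL_0=I^{\Nzero}$. For $\cP\subset\cL_\Lambda$, put
\[
\Ea^*(\cP)=\Bigl\{x\in I:\liminf_{n\to\infty}|\Ta^n(x)-p_n(x)|>0
\text{ for every }\pseq\in\cP\Bigr\}.
\]
The single target $p_n(x)=x$ gives the set of nonrecurrent points.

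\begin{theoalph}\label{thm:B}
For $\aseq\in(0,\infty)^{\Nzero}$, the following are equivalent.
\begin{enumerate}
\item The sequence $\aseq$ is syndetically bounded.
\item For all $\Lambda,c\ge0$ and all $\cP\subset\cL_\Lambda$ with $\dimH\cP\le c$, the set $\Ea^*(\cP)$ is $c$-potential winning on $I$.
\item For every $\pseq\in I^{\Nzero}$, the set $\Ea^*(\{\pseq\})$ is absolute winning on $I$.
\item For all $\pseq,\qseq\in I^{\Nzero}$, the set $\Ea^*(\{\pseq,\qseq\})$ is nonempty.
\end{enumerate}
\end{theoalph}

The last theorem gives three senses in which Theorem~\ref{thm:A} is sharp.

\begin{theoalph}\label{thm:C}
Let $\aseq\in(0,\infty)^{\Nzero}$.
\begin{enumerate}
\item If $a_n\to\infty$ and $\aseq$ is not trapping, then $\Ea(\{0,1/2,1\})=\varnothing$.
\item If the $a_n$ are independent with a common law of unbounded support, then almost surely $\Ea(\{0,1/2,1\})=\varnothing$.
\item If $P\subset I$ is Borel and $0\le c<\dimH P$, then there is a Lipschitz map $\pi:I\to I$ such that $\Ea(\pi(P))$ is not $c$-potential winning on $I$. If $P$ is Ahlfors regular, one may take $\pi=\mathrm{id}$.
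\end{enumerate}
\end{theoalph}

Consequently, given $K\subset(0,\infty)$, the conclusion of Theorem~\ref{thm:A} holds for all $\aseq\in K^{\Nzero}$ if and only if $K$ is bounded above. For a monotone sequence it holds if and only if
\begin{equation}\label{eq:monotone}
\sup_na_n<\infty\qquad\text{or}\qquad\liminf_{n\to\infty}\frac{a_n}{\log n}>0;
\end{equation}
see Remark~\ref{rem:last}. We do not obtain a classification of all parameter sequences for fixed targets.

The games of Schmidt \cite{Schmidt} and McMullen \cite{McM} have often been applied to nondense orbits of expanding maps; see \cite{Tseng,Wu}. Moving targets are treated in \cite{BBFKW} for linear systems, and Lipschitz moving targets are treated by Huang--Li--Wang--Yuan \cite{HLWY} for nonautonomous piecewise expanding maps. For a single intermittent map, Duvall proved strong winning for one target point \cite{Duv20,DuvJun} and then absolute winning for countably many \cite{DuvJul}.

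Uncountable targets were considered by Dolgopyat \cite{Dol}. He showed that, for piecewise expanding interval maps, the exceptional set has full dimension when $\dimH P<1$. Campos and Gelfert \cite{CG} proved dimension results of this type for autonomous nonuniformly expanding maps, and F\"arm and Persson \cite{FP} proved Schmidt winning for certain Cantor targets of $\beta$-transformations. The form of the conclusion of Theorem~\ref{thm:A}, with $\dimH P$ as the exponent of the game, comes from Badziahin--Harrap--Nesharim--Simmons \cite{BHNS}, who obtained it for a uniformly expanding model system.

We use Wu's method \cite{Wu} of counting inverse branches in the potential game, and Ji's tree of pull-backs of $[1/2,1]$ \cite{Ji}. As in \cite{DuvJul,Ji}, we first keep the orbit away from $0$. The proofs in those papers depend on bounded distortion, which fails for every unbounded $\aseq$ (Remark~\ref{rem:distortion}). We use only that the inverse branches are concave. Convexity has long served a similar purpose in the study of invariant densities \cite{LY,LSV}.

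The new step is to measure the pull-back of a target against a union of boundedly many adjacent tree intervals, chosen to extend to the left of that pull-back. Concavity makes the pull-back small relative to this union, and the unions can be counted just as the tree intervals can. No differentiability is needed, and Proposition~\ref{prop:general} is proved for a general class of maps with two branches.

Section~\ref{sec:games} gives a strategy for Alice associated with a sparse family of intervals. Section~\ref{sec:tree} produces such families from the inverse branches. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:AB}, and Theorem~\ref{thm:C} in Section~\ref{sec:C}.

\section{Potential winning on sparse families}\label{sec:games}

\subsection{The games}

The length of an interval $J$ is denoted by $|J|$, and $\ball(z,r)=[z-r,z+r]$. In both games below, Bob produces nested intervals $B_k=\ball(z_k,r_k)$, $k\ge1$, with $r_1>0$ and $r_{k+1}\ge\beta r_k$. Alice moves after each $B_k$. If $r_k\not\to0$, she is declared the winner. If $r_k\to0$, the common point of the $B_k$ is called the {\it outcome}.

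\begin{defi}[Absolute game \cite{McM,BHNS}]
Let $0<\beta<1/3$. Alice answers $B_k$ with one closed interval of radius at most $\beta r_k$, and $B_{k+1}$ must be disjoint from it. A set $S\subset\R$ is {\it absolute winning} if, for each such $\beta$, she can ensure that the outcome, when it exists, lies in $S$. For {\it absolute winning on $I$} we require in addition that $B_1\subset I$.
\end{defi}

Absolute winning sets are nonempty, and their class is closed under countable intersections \cite{McM}.

\begin{defi}[Potential game \cite{FSU,BHNS}]
Let $s>0$ and $0<\beta<1$. In the $(s,\beta)$-potential game, Alice answers $B_k$ with at most countably many closed intervals, whose radii $\rho_{k,i}>0$ satisfy
\begin{equation}\label{eq:budget}
\sum_i\rho_{k,i}^s\le(\beta r_k)^s.
\end{equation}
These intervals put no restriction on Bob. We call an outcome {\it uncovered} if it lies in none of the intervals chosen by Alice during the play.

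For $c\ge0$, a set $S\subset\R$ is {\it $c$-potential winning} if, for all $s>c$ and $0<\beta<1$, Alice has a strategy under which every uncovered outcome lies in $S$. A set $S\subset I$ is {\it $c$-potential winning on $I$} if $S\cup(\R\setminus I)$ is $c$-potential winning.
\end{defi}

Both properties pass to supersets. They are related by a theorem of Fishman, Simmons, and Urba\'nski.

\begin{prop}[{\cite[Theorem~C.8]{FSU}, \cite[Proposition~1.3]{BHNS}}]\label{prop:FSU}
A subset of $\R$ is absolute winning if and only if it is $0$-potential winning.
\end{prop}

A play that starts inside $I$ has its outcome in $I$. Hence a set that is $0$-potential winning on $I$ is absolute winning on $I$.

A nonempty compact set $X$ is {\it Ahlfors $d$-regular} if it is the support of a measure $\mu$ such that, for some $C\ge1$, we have $C^{-1}r^d\le\mu(\ball(z,r))\le Cr^d$ for all $z\in X$ and $0<r\le1$. Such a set has dimension $d$. The next two facts are known; see \cite{BHNS,BFS}. We include proofs for completeness.

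\begin{lemm}\label{lem:properties}
Let $S$ be $c$-potential winning on $I$.
\begin{enumerate}
\item If $Z\subset I$ and $\dimH Z\le c$, then $S\setminus Z$ is $c$-potential winning on $I$.
\item If $X\subset I$ is Ahlfors $d$-regular and $d>c$, then $\dimH(S\cap X)=d$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) For $s>c$, the set $Z$ has zero $s$-dimensional Hausdorff measure, so Alice can cover it with her first move. She then follows her strategy for $S$, treating $B_2$ as the opening interval.

(2) We first show that $S\cap X\ne\varnothing$. Fix $s\in(c,d)$, put $b=2+2^{1+1/s}$, and let $\beta\le1/(2b)$. For $z\in X$ and $0<r\le1$, take a maximal subset of $X\cap\ball(z,r/2)$ with mutual distances greater than $b\beta r$. The closed balls of radius $b\beta r$ about its points cover $X\cap\ball(z,r/2)$, so it has at least $C^{-2}(2b\beta)^{-d}$ points. Fix $\beta$ so small that this number is at least $2\beta^{-s}$.

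Let Alice follow her $(s,\beta)$-strategy for $S$. Denote by $\phi_k(B)$ the sum of the $s$th powers of the radii of those intervals from her first $k$ moves that meet $B$. Bob takes $r_k=\beta^{k-1}$ and $z_k\in X$, and maintains the inequality
\begin{equation}\label{eq:invariant}
\phi_{k-1}(B_k)\le(\beta r_k)^s,
\end{equation}
which is trivial for $k=1$. If it holds for $k$, then $\phi_k(B_k)\le2(\beta r_k)^s$. Each interval counted in $\phi_k(B_k)$ therefore has length at most $(b-2)\beta r_k$. By the first paragraph, $B_k$ contains at least $2\beta^{-s}$ balls of radius $\beta r_k$, centred in $X$, with gaps longer than $(b-2)\beta r_k$. No counted interval meets two of them. So one of them, which Bob takes as $B_{k+1}$, satisfies $\phi_k(B_{k+1})\le\beta^s(\beta r_k)^s=(\beta r_{k+1})^s$.

The outcome lies in $X$, and it is uncovered because the right side of \eqref{eq:invariant} tends to $0$. Thus $S\cap X\ne\varnothing$.

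Now put $c'=\max\{c,\dimH(S\cap X)\}$. By (1), the set $S\setminus X$ is $c'$-potential winning on $I$. It misses $X$, so what we have just proved forces $c'\ge d$.
\end{proof}

\subsection{Sparse families of intervals}

We isolate the counting property used in the proof of \cite[Proposition~2.7]{Ji}, since we shall need it for overlapping intervals that do not form a tree.

\begin{defi}[Sparse family]
A countable indexed family $(V_\alpha)$ of nondegenerate closed subintervals of $I$ is {\it sparse} if for every $\kappa\ge1$ there is $M(\kappa)\in[1,\infty)$ such that
\[
\#\{\alpha:V_\alpha\subset B,\ |V_\alpha|\ge|B|/\kappa\}\le M(\kappa)
\]
for every compact interval $B\subset\R$.
\end{defi}

Taking $B=I$ shows that, for each $r>0$, only finitely many members of a sparse family have length at least $r$.

For $G\subset\R$, let $\Hs(G)$ be the infimum of $\sum_i(\diam U_i)^s$ over all countable covers $(U_i)$ of $G$. By a {\it half strategy} we mean a strategy for Alice that obeys \eqref{eq:budget} with $\frac12(\beta r_k)^s$ on the right side. She may legally follow two half strategies at once.

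\begin{prop}\label{prop:strategy}
Let $(V_\alpha)$ be sparse, let $s>0$, and let $0<\beta<1$. There is $\delta>0$ with the following property. If the sets $G_\alpha\subset V_\alpha$ satisfy
\[
\Hs(G_\alpha)<\delta|V_\alpha|^s\quad\text{for every }\alpha,
\]
then Alice has a half strategy in the $(s,\beta)$-potential game under which every uncovered outcome belongs to $G_\alpha$ for only finitely many $\alpha$.
\end{prop}

\begin{proof}
Put $M=M(4/\beta)$ and $\delta=\beta^s/(2M)$. For each $\alpha$, fix a countable cover of $G_\alpha$ by closed intervals with positive radii whose $s$th powers sum to at most $\delta|V_\alpha|^s$. Alice answers $B_k$ with the covers of all $G_\alpha$ such that
\begin{equation}\label{eq:active}
V_\alpha\cap B_k\ne\varnothing,\qquad\beta r_k<|V_\alpha|\le r_k.
\end{equation}
These $V_\alpha$ lie in $\ball(z_k,2r_k)$, which has length $4r_k$. So at most $M$ indices satisfy \eqref{eq:active}, and the move costs at most $M\delta r_k^s=\frac12(\beta r_k)^s$.

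Suppose that the outcome $x$ lies in $G_\alpha$ and that $|V_\alpha|\le r_1$. Let $k$ be the last index with $r_k\ge|V_\alpha|$. Then $|V_\alpha|>r_{k+1}\ge\beta r_k$ and $x\in V_\alpha\cap B_k$. Hence \eqref{eq:active} holds, and $x$ is covered at turn $k$. An uncovered outcome can therefore lie in $G_\alpha$ only for the finitely many $\alpha$ with $|V_\alpha|>r_1$.
\end{proof}

\section{The sequential cylinder tree}\label{sec:tree}

\subsection{Inverse branches}

For each $n\ge0$, let $\xi_n\in(0,1)$, and let
\[
L_n:I\to[0,\xi_n],\qquad R_n:I\to[\xi_n,1]
\]
be $1$-Lipschitz homeomorphisms, with $L_n$ increasing. Define $f_n:I\to I$ by $f_n=L_n^{-1}$ on $[0,\xi_n)$ and $f_n=R_n^{-1}$ on $[\xi_n,1]$. We call $(f_n)$ a {\it two-branch sequence}. The orbit of $x\in I$ is written $x_0=x$, $x_{n+1}=f_n(x_n)$. Since $L_n(y)\le y$,
\begin{equation}\label{eq:increase}
x_n<\xi_n\ \Longrightarrow\ x_{n+1}\ge x_n.
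\end{equation}

For a word $w=w_0\ldots w_{n-1}\in\{0,1\}^n$ of length $|w|=n\ge0$, set
\[
h_w=\psi_0\circ\cdots\circ\psi_{n-1},\qquad I_w=h_w(I),
\]
where $\psi_k=L_k$ if $w_k=0$ and $\psi_k=R_k$ if $w_k=1$. The empty word gives the identity. Each $h_w$ is injective and $1$-Lipschitz. The cylinder $I_w$ is the union of $I_{w0}=h_w([0,\xi_n])$ and $I_{w1}=h_w([\xi_n,1])$, and these two intervals have disjoint interiors.

Let $w(x,n)$ be the word of length $n$ whose letter $w_k$ is $0$ exactly when $x_k<\xi_k$. For every $x\in I$ and $n\ge0$,
\begin{equation}\label{eq:coding}
x=h_{w(x,n)}(x_n).
\end{equation}
Finally, put $\ell_{n,0}=1$ and $\ell_{n,N}=L_n\circ\cdots\circ L_{n+N-1}(1)$ for $N\ge1$.

We shall use three hypotheses.
\begin{enumerate}[label=\textnormal{(H\arabic*)},leftmargin=4em]
\item $\xi_*:=\inf_n\xi_n>0$.
\item There is $D\ge1$ such that, for every word $w$ and all $0\le u<v\le y<z\le1$,
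\[
\frac{|h_w(z)-h_w(y)|}{z-y}\le D\,\frac{|h_w(v)-h_w(u)|}{v-u}.
\]
\item $\sup_n\ell_{n,N}\to0$ as $N\to\infty$.
\end{enumerate}

\begin{lemm}\label{lem:LSV}
For every $\aseq\in(0,\infty)^{\Nzero}$, the maps $f_n=T_{a_n}$ form a two-branch sequence in which all $h_w$ are increasing and concave. It satisfies \textnormal{(H1)} with $\xi_*=1/2$ and \textnormal{(H2)} with $D=1$. If $\aseq$ is syndetically bounded, it also satisfies \textnormal{(H3)}.
\end{lemm}

\begin{proof}
Both branches of $T_a$ are convex with derivative at least $1$, so their inverses are increasing, concave, and $1$-Lipschitz. Compositions of increasing concave maps are increasing and concave. This proves everything except (H3).

Assume \eqref{eq:syndetic}, let $0<\eta<1/2$, and suppose that $\ell_{n,N}\ge\eta$. The points $u_k=\ell_{n+k,N-k}$, $0\le k\le N$, satisfy $u_0\ge\eta$, $u_N=1$, and
\[
u_{k+1}-u_k=u_k(2u_k)^{a_{n+k}}\ge0\qquad(0\le k<N).
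\]
At least $\lfloor N/m\rfloor$ of these indices have $a_{n+k}\le A$, and for them the increment is at least $\eta(2\eta)^A$. Hence $\lfloor N/m\rfloor\eta(2\eta)^A\le1$, which bounds $N$ independently of $n$.
\end{proof}

\subsection{The interval tree}

The cylinders $I_{w1}$, together with the root $I$, form a tree under inclusion. For LSV maps this is the return tree of \cite{Ji}. The next lemma shows that it contracts with ratio $2/3$ for every parameter sequence.

\begin{lemm}\label{lem:tree}
Assume \textnormal{(H1)} and \textnormal{(H2)}, and put $q=D/(D+\xi_*)<1$. Then $|I_{w1}|\le q|I_w|$ for every word $w$, and the family $(I_{w1})_w$ is sparse.
\end{lemm}

\begin{proof}
Let $n=|w|$. Applying (H2) to $[0,\xi_n]$ and $[\xi_n,1]$ gives
\[
|I_{w1}|\le D\,\frac{1-\xi_n}{\xi_n}\,|I_{w0}|
\le\frac D{\xi_*}\bigl(|I_w|-|I_{w1}|\bigr),
\]
which is the first assertion.

Consider two distinct words ending in $1$. If neither is a prefix of the other, their cylinders have disjoint interiors. Otherwise, by the first assertion, the cylinder of the longer word is at most $q$ times as long as that of the shorter one.

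Given $\kappa\ge1$, choose an integer $k$ with $q^k<1/\kappa$. Among the intervals $I_{w1}\subset B$ of length at least $|B|/\kappa$, no $k+1$ can have a common interior point. Their lengths thus sum to at most $k|B|$, and there are at most $k\kappa$ of them.
\end{proof}

\subsection{Enlarged intervals}

The following proposition takes the place of a distortion estimate.

\begin{prop}\label{prop:enlarge}
Assume \textnormal{(H1)--(H3)} and let $0<\eta<1$. There is a sparse family $(V_w^\eta)$, indexed by all words, such that $h_w([\eta,1])\subset V_w^\eta$ and
\begin{equation}\label{eq:lipschitz}
|h_w(z)-h_w(y)|\le\frac{2D}{\eta}\,|V_w^\eta|\,|z-y|
\quad\text{for all }y,z\in[\eta,1].
\end{equation}
\end{prop}

\begin{proof}
By (H3), there is $N\ge1$ with $\ell_{n,N}\le\eta/2$ for all $n$. For $|w|=n$, define
\[
V_w^\eta=h_w([\ell_{n,N},1]).
\]
This interval contains $h_w([\eta/2,1])$. In particular, $|h_w(\eta)-h_w(\eta/2)|\le|V_w^\eta|$, and (H2) with $u=\eta/2$ and $v=\eta$ gives \eqref{eq:lipschitz}.

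The interval $[\ell_{n,j+1},\ell_{n,j}]$ is the image of $[\xi_{n+j},1]$ under $L_n\circ\cdots\circ L_{n+j-1}$. Writing $0^j$ for a string of $j$ zeros, we obtain
\[
V_w^\eta=\bigcup_{j=0}^{N-1}I_{w0^j1}.
\]
Suppose that $V_w^\eta\subset B$ and $|V_w^\eta|\ge|B|/\kappa$. Then, for some $0\le j<N$, the interval $I_{w0^j1}$ lies in $B$ and has length at least $|B|/(N\kappa)$. The word $w0^j1$ and the number $j$ together determine $w$. So there are at most $N\,M(N\kappa)$ such $w$, where $M$ is the counting bound for the family in Lemma~\ref{lem:tree}.
\end{proof}

\section{Proofs of Theorems A and B}\label{sec:AB}

In Sections~\ref{sec:neutral} and~\ref{sec:moving}, $(f_n)$ is any two-branch sequence satisfying (H1)--(H3). Let $\mathcal B$ be the countable set of all points $h_w(0)$. By \eqref{eq:coding}, the orbit of a point outside $\mathcal B$ never meets $0$.

\subsection{The neutral point}\label{sec:neutral}

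The constant $\varepsilon$ in the next lemma is fixed before the play begins. This will allow Alice to choose a single cover of an uncountable target in terms of $\varepsilon$.

\begin{lemm}\label{lem:neutral}
Let $s>0$ and $0<\beta<1$. There are $\varepsilon\in(0,1)$ and a half strategy in the $(s,\beta)$-potential game under which every uncovered outcome $x\in I\setminus\mathcal B$ satisfies $x_n>\varepsilon$ for all large $n$.
\end{lemm}

\begin{proof}
Let $V_w=V_w^{\xi_*}$ be given by Proposition~\ref{prop:enlarge}, and let $\delta$ be the constant of Proposition~\ref{prop:strategy} for this family. Choose $\varepsilon\in(0,1)$ with $(2D\varepsilon/\xi_*)^s<\delta$, and put
\[
G_w=h_w\bigl(R_{|w|}([0,\varepsilon])\bigr).
\]
The interval $R_{|w|}([0,\varepsilon])$ lies in $[\xi_*,1]$ and has length at most $\varepsilon$. Thus $G_w\subset V_w$, and $\Hs(G_w)\le|G_w|^s<\delta|V_w|^s$ by \eqref{eq:lipschitz}. Alice uses the half strategy of Proposition~\ref{prop:strategy}.

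Let $x\in I\setminus\mathcal B$ be an uncovered outcome. There is $n_0$ such that $x\notin G_{w(x,n)}$ for $n\ge n_0$. If $x_n\ge\xi_n$, then $x_n=R_n(x_{n+1})$, so \eqref{eq:coding} yields
\begin{equation}\label{eq:reinjection}
n\ge n_0,\ x_n\ge\xi_n\ \Longrightarrow\ x_{n+1}>\varepsilon.
\end{equation}
There is some $n_1\ge n_0$ with $x_{n_1}\ge\xi_{n_1}$. Indeed, otherwise $0<x_{n_0}\le\ell_{n_0,N}$ for every $N$, contrary to (H3). Induction using \eqref{eq:increase} and \eqref{eq:reinjection} now gives $x_n>\varepsilon$ for all $n>n_1$.
\end{proof}

\subsection{Moving targets}\label{sec:moving}

\begin{prop}\label{prop:general}
Let $(f_n)$ be a two-branch sequence satisfying \textnormal{(H1)--(H3)}. Let $\Lambda,c\ge0$, and let $\cP\subset\cL_\Lambda$ satisfy $\dimH\cP\le c$. Then
\[
S=\Bigl\{x\in I:\liminf_{n\to\infty}|x_n-p_n(x)|>0
\text{ for every }\pseq\in\cP\Bigr\}
\]
is $c$-potential winning on $I$.
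\end{prop}

\begin{proof}
By Lemma~\ref{lem:properties}(1), it is enough to treat $S\cup\mathcal B$. Fix $s>c$ and $0<\beta<1$, and take $\varepsilon$ from Lemma~\ref{lem:neutral}. Put $V_w=V_w^\varepsilon$ and $C=2D/\varepsilon$, and let $\delta$ be the constant of Proposition~\ref{prop:strategy} for $(V_w)$. Since $s>\dimH\cP$, we can cover $\cP$ by at most countably many closed balls, with centres $\pseq^i=(p_n^i)\in\cP$ and radii $\rho_i>0$, such that
\begin{equation}\label{eq:cover}
\sum_i(8C\rho_i)^s<\delta.
\end{equation}

Call a word $w$ {\it fine} if $\Lambda C|V_w|\le1/2$. By sparseness, all but finitely many words are fine. For a fine word $w$ of length $n$, set
\[
U_{w,i}=\bigl\{y\in[\varepsilon,1]:|y-p_n^i(h_w(y))|\le2\rho_i\bigr\},
\qquad G_w=\bigcup_ih_w(U_{w,i})\subset V_w.
\]
For the other words, set $G_w=\varnothing$. If $y,z\in U_{w,i}$, then \eqref{eq:lipschitz} gives
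\[
|y-z|\le4\rho_i+\Lambda C|V_w|\,|y-z|\le4\rho_i+\tfrac12|y-z|.
\]
Hence $\diam U_{w,i}\le8\rho_i$ and $\diam h_w(U_{w,i})\le8C\rho_i|V_w|$. By \eqref{eq:cover}, $\Hs(G_w)<\delta|V_w|^s$. Proposition~\ref{prop:strategy} provides a half strategy for these sets, and Alice follows it together with the half strategy of Lemma~\ref{lem:neutral}.

Let $x\in I\setminus\mathcal B$ be an uncovered outcome. There is $n_0$ such that, for all $n\ge n_0$, we have $x_n>\varepsilon$, the word $w=w(x,n)$ is fine, and $x\notin G_w$. Since $h_w(x_n)=x$, the point $x_n$ lies in no $U_{w,i}$. That is,
\[
|x_n-p_n^i(x)|>2\rho_i\quad\text{for all }n\ge n_0\text{ and all }i.
\]
Each $\pseq\in\cP$ is within $\rho_i$ of some $\pseq^i$, and then $|x_n-p_n(x)|>\rho_i$ for all $n\ge n_0$. Thus $x\in S$.
\end{proof}

\begin{rema}
Proposition~\ref{prop:general} also applies to the Manneville--Pomeau type maps of \cite{DuvJul}, with either orientation of the right branch. (The value at the break point affects only countably many orbits.) For these maps $L_n=L$ and $R_n=R$ do not depend on $n$, the map $L$ is concave, and (H1) and (H3) are immediate. Each $h_w$ has the form $g\circ L^j$, where $g=\mathrm{id}$ or $g=h_v\circ R$. The maps $g$ have uniformly bounded distortion by the standard estimates in \cite[Section~6]{Young} and \cite{Duv20}, so (H2) holds. This remark is not used below.
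\end{rema}

\subsection{Trapping sequences}

From now on $f_n=T_{a_n}$, so that $x_n=\Ta^n(x)$. Let $g_a:I\to[0,1/2]$ be the inverse of $x\mapsto x+x(2x)^a$. Thus $L_n=g_{a_n}$.

\begin{lemm}\label{lem:ratio}
For every $b\in(1/2,1)$,
\[
\omega_b(a):=\frac{1-2g_a(b)}{1-2g_a(1/2)}\longrightarrow0\quad\text{as }a\to\infty.
\]
\end{lemm}

\begin{proof}
Let $u=g_a(b)$. Then $2b=2u(1+(2u)^a)\le1+(2u)^a$, so
\[
1-2u\le-\log(2u)\le\frac1a\log\frac1{2b-1}.
\]
The denominator $t=1-2g_a(1/2)$ solves $t=(1-t)^{a+1}$. It remains to see that $at\to\infty$. If $at\le C$ along a sequence $a\to\infty$, then along this sequence $t\to0$, whereas $t\ge(1-C/a)^{a+1}\to e^{-C}$. This is impossible.
\end{proof}

For $|w|=n$ we have $I_{w01}=h_w([L_n(1/2),1/2])$. The concavity of $h_w$ gives
\begin{equation}\label{eq:rightend}
\bigl|h_w([L_n(b),1/2])\bigr|\le\omega_b(a_n)\,|I_{w01}|.
\end{equation}

\begin{rema}\label{rem:distortion}
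Take $b=3/4$ in \eqref{eq:rightend}. The map $h_{w0}:[1/2,1]\to I_{w01}$ sends the right half of its domain to an interval of relative length at most $\omega_{3/4}(a_n)$. Hence no uniform distortion bound holds for these branches when $\aseq$ is unbounded.
\end{rema}

\begin{prop}\label{prop:trap}
If $\aseq$ is trapping, then
\[
S_{\mathrm{tr}}=\{x\in I:x_n<1/2\text{ for all large }n\}
\]
is $0$-potential winning on $I$.
\end{prop}

\begin{proof}
Let $\theta$ be as in \eqref{eq:trapping}, and note that $a_n\to\infty$. Put $\tau=\theta/4$ and $b=(1+\tau)/2$, and choose $n_0$ with $\sum_{n\ge n_0}\theta^{a_n}\le\tau$. Whenever $x_k\le2\tau$, we have $x_{k+1}-x_k\le\theta^{a_k}$. So if $x_n\le\tau$ for some $n\ge n_0$, induction gives $x_k\le2\tau<1/2$ for all $k\ge n$. Therefore
\begin{equation}\label{eq:nottrapped}
x\in I\setminus S_{\mathrm{tr}}\ \Longrightarrow\ x_n>\tau\text{ for all }n\ge n_0.
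\end{equation}

Fix $s>0$ and $0<\beta<1$. The family $(I_{v1})_v$ is sparse by Lemmas~\ref{lem:LSV} and~\ref{lem:tree}. Let $\delta$ be its constant from Proposition~\ref{prop:strategy}, and choose $\gamma\in(0,1)$ with $\gamma^s<\delta$. Let $G_{v1}$ be the closed subinterval of $I_{v1}$ that has length $\gamma|I_{v1}|$ and the same right endpoint. Alice can ensure that an uncovered outcome lies in only finitely many $G_{v1}$.

We claim that every $x\in[0,1)\setminus S_{\mathrm{tr}}$ lies in infinitely many of them. The orbit of $x$ never meets $1$, and the right branch doubles the distance to $1$. So the orbit cannot remain in $[1/2,1]$ from some time on, and there are infinitely many $n\ge n_0$ with $x_n<1/2\le x_{n+1}$. For such $n$, \eqref{eq:nottrapped} gives $2x_{n+1}-1>\tau$, that is, $x_{n+1}>b$. With $w=w(x,n)$, it follows that $x\in h_w([L_n(b),1/2])$. This interval has the same right endpoint as $I_{w01}$. By \eqref{eq:rightend} and Lemma~\ref{lem:ratio}, it is contained in $G_{w01}$ once $n$ is large. This proves the claim.

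Thus $S_{\mathrm{tr}}\cup\{1\}$ is $0$-potential winning on $I$, and Lemma~\ref{lem:properties}(1) removes the point $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{proof}
Put $c=\dimH P$ and $Z=\bigcup_wh_w(P)$. This is a countable union of Lipschitz images of $P$, so $\dimH Z\le c$. By \eqref{eq:coding}, the orbit of a point outside $Z$ never meets $P$.

Suppose first that $\aseq$ is syndetically bounded. The constant sequences $(p,p,\ldots)$, $p\in P$, form a set $\cP\subset\cL_0$ isometric to $P$. By Lemma~\ref{lem:LSV} and Proposition~\ref{prop:general}, $\Ea^*(\cP)$ is $c$-potential winning on $I$. Since $\Ea^*(\cP)\setminus Z\subset\Ea(P)$, Lemma~\ref{lem:properties}(1) gives the same for $\Ea(P)$.

Suppose next that $\aseq$ is trapping. For $t\ge0$, let $X_t$ be the set of $u\in[0,1/2)$ such that $T_{a_n}\circ\cdots\circ T_{a_t}(u)<1/2$ for all $n\ge t$. These iterates are nondecreasing in $n$, so they have a limit $\Phi_t(u)$. The left branches do not decrease distances, and hence
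\[
|\Phi_t(u)-\Phi_t(v)|\ge|u-v|\qquad(u,v\in X_t).
\]
Thus $\Phi_t^{-1}(P)$ is a Lipschitz image of a subset of $P$, and
\[
Z'=\bigcup_wh_w\bigl(\Phi_{|w|}^{-1}(P)\bigr)
\]
has dimension at most $c$.

Let $x\in S_{\mathrm{tr}}\setminus(Z\cup Z')$, and choose $t$ with $x_t\in X_t$. The orbit closure of $x$ consists of the points $x_n$ and their limit $\Phi_t(x_t)$. By \eqref{eq:coding}, none of these lies in $P$. Therefore $S_{\mathrm{tr}}\setminus(Z\cup Z')\subset\Ea(P)$. Proposition~\ref{prop:trap} and Lemma~\ref{lem:properties}(1) show that $\Ea(P)$ is $c$-potential winning on $I$.

In both cases, (1) follows from Proposition~\ref{prop:FSU} and (2) from Lemma~\ref{lem:properties}(2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

A {\it block} is a finite set of consecutive nonnegative integers.

\begin{proof}
Lemma~\ref{lem:LSV} and Proposition~\ref{prop:general} give (1)$\Rightarrow$(2), and Proposition~\ref{prop:FSU} gives (2)$\Rightarrow$(3). Two absolute winning sets always intersect, so (3)$\Rightarrow$(4).

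Assume that (1) fails. Then, for every $A$, there are arbitrarily long blocks on which $a_n>A$. By discarding initial segments, we may take them to start arbitrarily late. Choose blocks $W_j=\{t_j,\ldots,t_j+2j\}$, $j\ge3$, such that $t_{j+1}>t_j+2j$ and
\[
(1-2/j)^{a_n}\le j^{-2}\quad\text{for all }n\in W_j.
\]
Let $p_n=1/2$ for all $n$. Define
\[
q_{t_j}=1,\qquad q_{t_j+j+i}=\frac i{2j}\quad(0\le i\le j),
\]
and $q_n=0$ at all other times. We show that $\Ea^*(\{\pseq,\qseq\})=\varnothing$.

Let $x\in\Ea^*(\{\pseq\})$. For every large $j$, we have $|x_n-1/2|>1/j$ for all $n\in W_j$. For such $j$,
\begin{equation}\label{eq:stuck}
n\in W_j,\ x_n<1/2\ \Longrightarrow\
0\le x_{n+1}-x_n\le j^{-2}\ \text{ and }\ x_{n+1}<1/2.
\end{equation}
Put $u=x_{t_j+j}$. If $u\ge1/2$, then \eqref{eq:stuck} forces $x_n\ge1/2$ for $t_j\le n\le t_j+j$, and so
\[
|x_{t_j}-q_{t_j}|=2^{-j}(1-u)\le2^{-j}.
\]
If $u<1/2$, choose $0\le i\le j$ with $|u-i/(2j)|\le1/j$, and let $n=t_j+j+i$. By \eqref{eq:stuck}, $|x_n-u|\le i/j^2\le1/j$, so $|x_n-q_n|\le2/j$.

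In either case $\min_{n\in W_j}|x_n-q_n|\le2/j$. Hence $x\notin\Ea^*(\{\qseq\})$, and (4) fails.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

\subsection{An obstruction for fixed targets}

\begin{lemm}\label{lem:obstruction}
If $\Ea(\{0,1/2,1\})\ne\varnothing$, then there are $A,C<\infty$ and $\theta\in(0,1)$ such that
\[
\sum_{n\in W}\theta^{a_n}\le C
\]
for every block $W$ on which $a_n>A$.
\end{lemm}

\begin{proof}
Take $x\in I$ and $0<\varepsilon<1/4$ such that every $x_n$ is at distance at least $\varepsilon$ from $\{0,1/2,1\}$. Choose $A$ with $(1-2\varepsilon)^A<\varepsilon$ and an integer $m$ with $2^m\varepsilon>1$. Let $W=\{t,\ldots,t'\}$ be a block on which $a_n>A$. If $n\in W$ and $x_n<1/2$, then
\[
x_{n+1}\le\tfrac12-\varepsilon+(1-2\varepsilon)^A<\tfrac12.
\]
At least one of $x_t,\ldots,x_{t+m-1}$ is less than $1/2$, since otherwise $1-x_{t+m}\ge2^m\varepsilon>1$. So for $t+m\le n\le t'$ we have $\varepsilon\le x_n<1/2$, and therefore
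\[
x_{n+1}-x_n\ge\varepsilon(2\varepsilon)^{a_n}.
\]
These increments sum to at most $1$. The lemma follows with $\theta=2\varepsilon$ and $C=m+1/\varepsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

\begin{proof}
(1) For every $A$, we have $a_n>A$ from some time on. For every $\theta\in(0,1)$, all tails of $\sum_n\theta^{a_n}$ diverge. Thus the conclusion of Lemma~\ref{lem:obstruction} fails.

(2) For each positive integer $A$, there is $A'<\infty$ such that $(A,A']$ has positive probability. By independence, almost surely there are, for every such $A$, arbitrarily long blocks on which $A<a_n\le A'$. On these blocks $\sum_{n\in W}\theta^{a_n}\ge\theta^{A'}\#W$ for all $\theta\in(0,1)$. Again the conclusion of Lemma~\ref{lem:obstruction} fails.

(3) The set $\Ea(Q)$ is disjoint from $Q$ for every $Q\subset I$. By Lemma~\ref{lem:properties}(2), it suffices to find $\pi$ such that $\pi(P)$ contains an Ahlfors $d$-regular set with $d>c$. If $P$ is Ahlfors regular, the identity works. In general, the existence of $\pi$ is a known fact about Lipschitz images (compare \cite{KMZ,BK}), which has a short proof on the line.

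Choose $c<d<d'<\dimH P$. Frostman's lemma \cite[Theorem~8.8]{Mattila} gives a probability measure $\mu$ with compact support $P_0\subset P$ such that $\mu(J)\le C|J|^{d'}$ for every interval $J$. The function $\Psi(x)=\mu([0,x])$ is $d'$-H\"older and maps $I$ onto $I$. It is constant on the closure of each component of $I\setminus P_0$, so $\Psi(P_0)=I$.

For $0<t<1$, let $K_t\subset I$ be the symmetric Cantor set with two pieces of ratio $2^{-1/t}$. It is Ahlfors $t$-regular. Let $\chi:K_{d/d'}\to K_d$ be the bijection that preserves binary addresses. If the addresses of $u$ and $v$ have a longest common prefix of length $k$, then $|u-v|$ is comparable to $2^{-kd'/d}$, while $|\chi(u)-\chi(v)|\le2^{-k/d}$. Hence
\[
|\chi(u)-\chi(v)|\le C'|u-v|^{1/d'}.
\]
It follows that $\chi\circ\Psi$ is a Lipschitz map from the compact set $P_0\cap\Psi^{-1}(K_{d/d'})$ onto $K_d$. Extend it affinely across the gaps of this set and by constants at the two ends. The result is a Lipschitz map $\pi:I\to I$ with $K_d\subset\pi(P)$.
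\end{proof}

\begin{rema}\label{rem:last}
Let $\aseq$ be nondecreasing and unbounded. If \eqref{eq:trapping} holds, then $n\theta^{a_n}$ is bounded, so $\liminf a_n/\log n>0$. Conversely, if $a_n\ge b\log n$ for some $b>0$ and all large $n$, then \eqref{eq:trapping} holds with $\theta=e^{-2/b}$. Together with Theorems~\ref{thm:A} and~\ref{thm:C}(1), this proves the criterion \eqref{eq:monotone}.
\end{rema}

\begin{thebibliography}{99}
\small

\bibitem{BHNS} D. Badziahin, S. Harrap, E. Nesharim, and D. Simmons,
Schmidt games and Cantor winning sets,
{\it Ergodic Theory Dynam. Systems} {\bf 45} (2025); arXiv:1804.06499.

\bibitem{BK} R. Balka and T. Keleti,
Lipschitz images and dimensions,
{\it Adv. Math.} {\bf 446} (2024).

\bibitem{BBFKW} R. Broderick, Y. Bugeaud, L. Fishman, D. Kleinbock, and B. Weiss,
Schmidt's game, fractals, and numbers normal to no base,
{\it Math. Res. Lett.} {\bf 17} (2010), 307--321.

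\bibitem{BFS} R. Broderick, L. Fishman, and D. Simmons,
Quantitative results using variants of Schmidt's game: dimension bounds, arithmetic progressions, and more,
{\it Acta Arith.} {\bf 188} (2019); arXiv:1703.09015.

\bibitem{CG} S. Campos and K. Gelfert,
Exceptional sets for nonuniformly expanding maps,
{\it Nonlinearity} {\bf 29} (2016); arXiv:1506.00676.

\bibitem{Dol} D. Dolgopyat,
Bounded orbits of Anosov flows,
{\it Duke Math. J.} {\bf 87} (1997), 87--114.

\bibitem{Duv20} J. Duvall,
Schmidt's game and nonuniformly expanding interval maps,
{\it Nonlinearity} {\bf 33} (2020); arXiv:1911.12004.

\bibitem{DuvJun} J. Duvall,
Strong-winning target avoidance for Manneville--Pomeau maps,
preprint, 2026, arXiv:2606.17224.

\bibitem{DuvJul} J. Duvall,
Absolute winning exceptional sets for intermittent interval maps,
preprint, 2026, arXiv:2607.07947.

\bibitem{FP} D. F\"arm and T. Persson,
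Non-typical points for $\beta$-shifts,
arXiv:1004.4812.

\bibitem{FSU} L. Fishman, D. Simmons, and M. Urba\'nski,
Diophantine approximation and the geometry of limit sets in Gromov hyperbolic metric spaces,
{\it Mem. Amer. Math. Soc.} {\bf 254} (2018), no.~1215.

\bibitem{HLWY} J. Huang, B. Li, B. Wang, and N. Yuan,
A winning approach to the intersections of twisted non-recurrent sets with fractals,
preprint, 2025, arXiv:2512.07686.

\bibitem{Ji} H. Ji,
Schmidt games for nonautonomous Liverani--Saussol--Vaienti maps,
preprint, 2026, arXiv:2611.11758.

\bibitem{KMZ} T. Keleti, A. M\'ath\'e, and O. Zindulka,
Hausdorff dimension of metric spaces and Lipschitz maps onto cubes,
{\it Int. Math. Res. Not.} (2014), 289--302.

\bibitem{LY} A. Lasota and J. A. Yorke,
Exact dynamical systems and the Frobenius--Perron operator,
{\it Trans. Amer. Math. Soc.} {\bf 273} (1982), 375--384.

\bibitem{LSV} C. Liverani, B. Saussol, and S. Vaienti,
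A probabilistic approach to intermittency,
{\it Ergodic Theory Dynam. Systems} {\bf 19} (1999), 671--685.

\bibitem{Mattila} P. Mattila,
{\it Geometry of Sets and Measures in Euclidean Spaces},
Cambridge University Press, 1995.

\bibitem{McM} C. T. McMullen,
Winning sets, quasiconformal maps and Diophantine approximation,
{\it Geom. Funct. Anal.} {\bf 20} (2010), 726--740.

\bibitem{PM} Y. Pomeau and P. Manneville,
Intermittent transition to turbulence in dissipative dynamical systems,
{\it Comm. Math. Phys.} {\bf 74} (1980), 189--197.

\bibitem{Schmidt} W. M. Schmidt,
On badly approximable numbers and certain games,
{\it Trans. Amer. Math. Soc.} {\bf 123} (1966), 178--199.

\bibitem{Tseng} J. Tseng,
Schmidt games and Markov partitions,
{\it Nonlinearity} {\bf 22} (2009), 525--543.

\bibitem{Wu} W. Wu,
On non-dense orbits of certain non-algebraic dynamical systems,
arXiv:1507.08149.

\bibitem{Young} L.-S. Young,
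Recurrence times and rates of mixing,
{\it Israel J. Math.} {\bf 110} (1999), 153--188.

\end{thebibliography}

\end{document}
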